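\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
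\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\tld}[1]{\widetilde{#1}}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\rbar}{\overline{r}}
\newcommand{\rhobar}{{\overline{\rho}}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\JH}{JH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lgth}{length}

\title[Serre weights over CM fields]{A short proof of the weight part of Serre's conjecture over CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a shorter proof of the theorem of Le and Le Hung on the Serre weights of mod $p$ Galois representations of CM fields. The predicted weights are linked through deformation rings of one larger Hodge--Tate weight. This replaces the Bruhat order combinatorics and the theory of extremal weights in the original argument.
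\end{abstract}

\maketitle

\section{Introduction}

\subsection{The weight part of Serre's conjecture}
Serre \cite{Ser} gave a recipe for the weights of the modular forms from which a two-dimensional mod $p$ Galois representation arises. For $\rbar:G_F\to\GL_n(\F)$ the corresponding problem goes back to Ash and his collaborators \cite{ADP}. One asks for the set $W(\rbar)$ of simple $\F[\GL_n(\cO_F/p)]$-modules $\sigma$ such that $\rbar$ occurs in the cohomology, with coefficients in $\sigma$, of a locally symmetric space for $\GL_n$ over $F$. When the collection $\rhobar$ of restrictions of $\rbar$ at the places above $p$ is tame, Herzig \cite{Her} proposed an explicit answer $W^?(\rhobar)$; see also \cite{GHS}.

For definite unitary groups and generic $\rhobar$, the upper bound was proved in \cite{LLL,DLR} and equality in \cite{MLM}. There the cohomology lies in one degree, and patching gives an exact functor. For $\GL_n$ over a CM field, patching \cite{CG} gives complexes that are not known to be concentrated in one degree. Le and Le Hung \cite{LL} overcame this difficulty. There has since been progress on the local upper bound \cite{BGK} and in dimension three \cite{BLL}, but we know of no other proof of their theorem.

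\subsection{Results}
We reprove the main theorem of \cite{LL} with its hypotheses unchanged. The terminology is recalled in \S\ref{sec:weights} and \S\ref{sec:setup}.

\begin{thm}[Le--Le Hung]\label{thm:main}
Let $F$ be an imaginary CM field, $F^+$ its maximal totally real subfield, and $p>2n+1$ a prime. Suppose that
\begin{itemize}
\item $p$ is unramified in $F$ and splits in an imaginary quadratic subfield $F_0\subset F$; and
\item for every place $v|p$ of $F^+$ there is another place $v'|p$ such that
\[\sum_{v''|p,\ v''\neq v,v'}[F^+_{v''}:\Q_p]>\tfrac12[F^+:\Q].\]
\end{itemize}
Let $\rbar:G_F\to\GL_n(\F)$ be continuous, and suppose that
\begin{itemize}
\item $\rbar$ is decomposed generic \cite[Definition 4.3.1]{ACC};
\item $\rbar|_{G_{F(\zeta_p)}}$ is absolutely irreducible;
\item $\rbar(g)$ is scalar for some $g\in G_F-G_{F(\zeta_p)}$; and
\item $\rbar\cong\ovl{r_\iota(\pi)}$, where $\iota:\ovl{\Q}_p\cong\C$ and $\pi$ is a cuspidal automorphic representation of $\GL_n(\A_F)$ of weight $0$ which has Iwahori fixed vectors away from $p$ and, at $p$, a nonzero vector fixed by the principal congruence subgroup of level $p$.
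\end{itemize}
Put $\rhobar=(\rbar|_{G_{F_v}})_{v|p}$.
\begin{enumerate}
\item If $\rhobar$ is $(2n+1)$-generic, then $W(\rbar)\subset W^?(\rhobar^{\mathrm{ss}})$.
\item There is a nonzero $P\in\Z[x_1,\dots,x_n]$, depending only on $n$, such that $W(\rbar)=W^?(\rhobar)$ whenever $\rhobar$ is tame and $P$-generic.
\end{enumerate}
\end{thm}

\begin{rmk}\mbox{}
\begin{enumerate}
\item Like \cite{LL}, we rely on the local theorems of \cite{DLR,MLM}, the local-global compatibility of \cite{Hev}, and the Taylor--Wiles primes of \cite{MT}. The theorems of \cite{MLM} and \cite{Hev} are proved for general Hodge--Tate weights. We use them in weight $\eta=(n-1,\dots,0)$, as \cite{LL} does, and also in weight $(n+1)\eta$.
\item We do not recover the auxiliary theorem of \cite{LL} on extremal weights of wildly ramified $\rhobar$, or the version of their axiomatic theorem that involves weight $\eta$ alone.
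\item Both proofs need unipotent ramification at places of Iwahori level. The reference used in \cite{LL} assumes that the residue characteristic splits in an imaginary quadratic subfield of $F$. Lemma \ref{lem:unip} supplies the other places.
\end{enumerate}
\end{rmk}

\subsection{Methods}
Patching attaches to a coefficient module $M$ a graded module $H^*_\infty(M)$. If $M$ is a lattice in a type $V$, its support lies over the local deformation ring $R^V$ attached to $V$. The argument of \cite{LL} then has two parts.
\begin{enumerate}
\item (upper bound) The proof of weight elimination in \cite{DLR} is rerun in three cases, with a shift of cohomological degree inserted in each.
\item (lower bound) Nonvanishing of an Euler characteristic is passed between weights that occur in a common type, following \cite{Tay}, \cite[\S6.3]{ACC} and \cite{OBW}. Chains of such types are built by studying reduced factorizations in the affine Weyl group. The chains end at extremal weights, which are joined using the specializations and explicit deformation rings of \cite{OBW}.
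\end{enumerate}
We keep the degree shift and the Euler characteristics of \cite{LL}, and the covering order of \cite{MLM}. We make two changes.

First, we minimize the degree over the constituents of a single type. This shows that if $H^*_\infty(\sigma)\neq0$, then every type containing $\sigma$ has \emph{some} lattice with nonzero cohomology (Lemma \ref{lem:lattice}). The local theorem of \cite{DLR} now applies as it stands, and the same lemma bounds supports.

Second, we tensor Deligne--Lusztig representations with the algebraic representation of highest weight $n\eta$. It is familiar from the Breuil--M\'ezard formalism that larger Hodge--Tate weights see more Serre weights \cite{GHS,MLM}. Here one such type contains all predicted weights in the top alcove. Any other predicted weight is a corner of a type that reaches one of these. So every weight is two steps from one fixed type, and no chains are needed (Proposition \ref{prop:connect}).

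\subsection{Notation}
Let $E/\Q_p$ be a finite extension, enlarged when necessary, with integers $\cO$, uniformizer $\varpi$ and residue field $\F$. An $\cO$-algebra is \emph{geometrically integral} if it remains a domain after every finite extension of $E$. For a representation $V$ of a compact group over $E$, we write $\ovl V$ for its semisimplified reduction and $\JH(\ovl V)$ for the set of constituents of $\ovl V$. We say that $V$ \emph{contains} these constituents. Local conventions follow \cite{MLM}, so the cyclotomic character $\varepsilon$ has Hodge--Tate weight $1$. For $n=1$ the theorem is class field theory, and we assume $n\geq2$.

\section{Preliminaries}

\subsection{Affine Weyl group notation}
Put $\cJ=\Hom(F,E)$. The group $\GL_n^{\cJ}$ has weight lattice $X=(\Z^n)^{\cJ}$, root lattice $\Z\Phi$, and Weyl group $W$ with longest element $w_0$. Let $X^0=X^W$, and let $\eta\in X$ have all components $(n-1,\dots,0)$. The groups $W_a=\Z\Phi\rtimes W\subset\tld W=X\rtimes W$ act on $X\otimes\R$, and $t_\nu$ denotes translation by $\nu$.

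Let $A_0$ be the alcove defined by $0<\langle x,\alpha^\vee\rangle<1$ for all roots $\alpha>0$, and let $\Omega\subset\tld W$ be its stabilizer. Let $\tld W^+$ (resp.\ $\tld W_1$) be the set of $\tld w$ such that $\langle x,\alpha^\vee\rangle>0$ (resp.\ $0<\langle x,\alpha^\vee\rangle<1$) for all $x\in\tld w(A_0)$ and all simple $\alpha$. Put $\tld w_h=w_0t_{-\eta}$.

The order $\uparrow$ on $\tld W$ is generated by the relations $\tld w\uparrow r\tld w$, where $r$ is the reflection in a hyperplane $\langle x,\alpha^\vee\rangle=k$ with $\alpha>0$ and $k\in\Z$, and $\tld w(A_0)$ lies below this hyperplane. We need only the following elementary facts.
\begin{enumerate}
\item[(U1)] If $\tld y\uparrow\tld z$ and $a\in\ovl A_0$, then $\tld z(a)-\tld y(a)$ is a nonnegative combination of positive roots. It is nonzero if $a\in A_0$ and $\tld y\neq\tld z$.
\item[(U2)] Left multiplication by $\tld w_h$ permutes $\tld W_1$ and reverses $\uparrow$.
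\item[(U3)] If $\tld y\in\tld W^+$ and $\delta\in\Omega\cap W_a\tld y$, then $\delta\uparrow\tld y$.
\item[(U4)] Every $\tld y\in\tld W$ factors as $t_\nu\tld y_1$ with $\tld y_1\in\tld W_1$, uniquely up to $X^0$. If $\tld y\in\tld W^+$, then $\nu$ is dominant.
\end{enumerate}
Write $D(\tld w)=\{\tld u\in\tld W^+\mid\tld u\uparrow\tld w\}$. By (U3), $D(\delta)=\{\delta\}$ for $\delta\in\Omega$.

Let $V(\lambda)$ be the algebraic representation of $\GL_n^\cJ$ over $E$ of highest weight $\lambda$. Its dominant weights are the dominant $\xi\leq\lambda$. By Weyl's character formula, the set of weights of $V(m\eta)$ is
\begin{equation}\label{eq:Lambda}
m\eta-\Lambda_m=mw_0\eta+\Lambda_m,\qquad
\Lambda_m=\Big\{\sum_{\alpha>0}c_\alpha\alpha\ \Big|\ c_\alpha\in\{0,1,\dots,m\}\Big\}.
\end{equation}

\subsection{Serre weights and Deligne--Lusztig representations}\label{sec:weights}
Let $K_p=\GL_n(\cO_F\otimes\Z_p)$ and $\Gamma=\GL_n(\cO_F/p)$. A \emph{Serre weight} is a simple $\F[\Gamma]$-module $\sigma=\otimes_{v|p}\sigma_v$. We call $\mu\in X$ \emph{$m$-deep} if $m<\langle\mu,\alpha^\vee\rangle<p-m$ for all $\alpha>0$. We call it \emph{$P$-generic} if it is $0$-deep and $p\nmid P(\mu_j)$ for all $j\in\cJ$.

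For $\tld w\in\tld W_1$ and $0$-deep $\omega$, let $F_{(\tld w,\omega)}$ be the Serre weight with lowest alcove presentation $(\tld w,\omega)$ \cite[\S2.2]{MLM}. It equals $F_{(t_\nu\tld w,\omega-\nu)}$ for $\nu\in X^0$. So we may take $\tld w$ \emph{normalized}, meaning that each component of $\tld w(0)$ has last entry $0$.

To $\tld x=t_\mu s$ one attaches a Deligne--Lusztig representation $R(\tld x)=R_s(\mu)$ of $\Gamma$ and a tuple $\tau(\tld x)=\tau(s,\mu)$ of tame inertial types at the places above $p$, with reduction $\ovl\tau(\tld x)$ \cite[\S\S2.3--2.4]{MLM}. A tuple $\rhobar=(\rhobar_v)_{v|p}$ is \emph{$m$-generic} (resp.\ \emph{$P$-generic}) if $\rhobar^{\mathrm{ss}}$ restricts on inertia to $\ovl\tau(\tld s)$, with $\tld s(0)$ $m$-deep (resp.\ $P$-generic). Herzig's set $W^?(\rhobar^{\mathrm{ss}})$ is obtained from the $p$-regular members of $\JH(\ovl R(\tld s))$ by applying the $p$-dot action of $\tld w_h$ to highest weights.

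The following is Jantzen's generic decomposition pattern \cite{Jan}, in the form given by \cite[Lemmas 2.2.4, 2.3.2, 2.3.4 and Propositions 2.3.7, 2.6.2]{MLM}.

\begin{thm}\label{thm:jantzen}
There is an integer $m\geq2n+1$, depending only on $n$, with the following properties.
\begin{enumerate}
\item Within one $W_a$-coset, the $R(\tld x)$ with $\tld x(0)$ $m$-deep are irreducible and pairwise nonisomorphic.
\item If $\omega$ is $m$-deep, the irreducible $E[\Gamma]$-modules containing $F_{(\tld w,\omega)}$ are the $R(\tld x)$ with $\tld x\in t_\omega WD(\tld w_h\tld w)$.
\item If $\tld s(0)$ is $m$-deep, then $W^?(\rhobar^{\mathrm{ss}})=\{F_{(\tld w,\omega)}\mid\tld w\in\tld W_1,\ \tld s\in t_\omega WD(\tld w)\}$.
\end{enumerate}
\end{thm}

In the Grothendieck group of $\F[\Gamma]$-modules we have the standard identity
\begin{equation}\label{eq:tensor}
\ovl R(\tld x)\otimes\ovl{V(\lambda)}=\sum_\nu\dim V(\lambda)_\nu\cdot\ovl R(t_\nu\tld x).
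\end{equation}
Indeed, the Steinberg character is nonzero on semisimple elements. Multiplying by it turns Deligne--Lusztig induction from a torus into ordinary induction, up to a sign depending only on the torus \cite[Proposition 7.3]{DL}. Then \eqref{eq:tensor} becomes the projection formula.

\subsection{Deformation rings}
A \emph{type of weight $\lambda$} is a $K_p$-representation $V=V^{\mathrm{sm}}\otimes V(\lambda)$, where $V^{\mathrm{sm}}$ is an irreducible $E[\Gamma]$-module and $\lambda\in\{0,n\eta\}$. The module $V^{\mathrm{sm}}$ occurs in some $R(\tld x)$, and $\tau(\tld x)$ depends only on $V^{\mathrm{sm}}$.

For $v|p$, let $R_v^V$ be the reduced $\cO$-flat quotient of the lifting ring $R_v^\square$ of $\rhobar_v$ that classifies potentially semistable lifts of Hodge--Tate weight $\lambda+\eta$ and inertial type $\tau(\tld x)_v$. It is zero or equidimensional of dimension $1+n^2+[F_v:\Q_p]\binom n2$ \cite{Kis}. Let $R^\square_\rhobar$ and $R^V$ be the completed tensor products of the $R_v^\square$ and of the $R_v^V$.

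The first local input is \cite[Theorem 6.1]{DLR}, applied at each $v|p$ to the set $\{\sigma_v\}$.

\begin{thm}\label{thm:DLR}
Let $\rhobar$ be $(2n+1)$-generic and let $\sigma$ be a Serre weight. If $R^V\neq0$ for every type $V$ of weight $0$ containing $\sigma$, then $\sigma\in W^?(\rhobar^{\mathrm{ss}})$.
\end{thm}

Let $\cX_v$ be the Emerton--Gee stack of $F_v$ \cite{EG}. The irreducible components $\cC_{\sigma_v}$ of $\cX_{v,\red}$ are labelled by Serre weights as in \cite[\S7.4]{MLM}. The ring $R_v^V$ is versal at $\rhobar_v$ for a closed substack $\cX_v^V$. The second local input is \cite[Theorems 7.3.2, 7.4.2 and Proposition 7.4.7]{MLM}.

\begin{thm}\label{thm:MLM}
There is a nonzero $P_0\in\Z[x_1,\dots,x_n]$, depending only on $n$, with the following properties. Let $\rhobar$ be tame and $P_0$-generic, let $V=R(\tld x)\otimes V(\lambda)$ be a type with $\tld x(0)$ $P_0$-generic, and let $v|p$.
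\begin{enumerate}
\item $R_v^V$ is zero or geometrically integral.
\item $\cX^V_{v,\red}$ is the union of the $\cC_{\sigma_v}$ for $\sigma\in\JH(\ovl V)$.
\item If $\sigma=F_{(\tld w,\omega)}\in W^?(\rhobar)$, with $\tld w$ normalized and $\omega$ $P_0$-generic, then $\rhobar_v\in\cC_{\sigma_v}$.
\end{enumerate}
\end{thm}

\begin{rmk}
Here $\tau(\tld x)_v$ is multiplicity free, so the lifts are potentially crystalline and $R_v^V[1/p]$ is regular. In \cite{MLM}, item (1) is stated with ``integral'', and the polynomial depends on the ramification of $\cO$. But the proof works over a coefficient ring for which the domain has a rational point; see the end of the proof of \cite[Theorem 3.7.1]{MLM}. This was pointed out in \cite{LL}. A connected regular scheme with a rational point stays connected and regular over any finite extension of $E$. This gives (1), and lets us use the polynomial for unramified $\cO$.
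\end{rmk}

We take $P_0$ divisible by $\prod_{i<j}\prod_{|k|\leq m}(x_i-x_j-k)$, with $m$ as in Theorem \ref{thm:jantzen}. The polynomial in Theorem \ref{thm:main} is
\[P(x)=\prod_{\nu\in\Z^n,\ |\nu_i|\leq2n^2}P_0(x+\nu).\]

For the rest of this section $\rhobar$ is tame and restricts on inertia to $\ovl\tau(\tld s)$, where $\tld s(0)$ is $P$-generic. Write $W^?=W^?(\rhobar)$. Call $\mu\in X$ \emph{near} if all entries of $\mu-\tld s(0)$ have absolute value at most $2n^2$. Such a $\mu$ is $m$-deep and $P_0$-generic. We call $\tld x$ and the types $R(\tld x)\otimes V(\lambda)$ near if $\tld x(0)$ is near.

Let $\sigma=F_{(\tld w,\omega)}\in W^?$, presented as in Theorem \ref{thm:jantzen}(3). Put
\[\sT(\sigma)=t_\omega WD(\tld w_h\tld w)\subset W_at_{-\eta}\tld s.\]
Take $\tld w$ normalized. By (U1), for $\tld u\in D(\tld w)$ the entries of $\tld u(0)$ lie in $[0,n-1]$, and for $\tld u\in D(\tld w_h\tld w)$ they lie in $[1-n,0]$. So $\omega$ is near, and for $\tld x\in\sT(\sigma)$ the entries of $\tld x(0)-\tld s(0)$ have absolute value at most $2(n-1)$. By Theorem \ref{thm:jantzen},
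\begin{equation}\label{eq:T}
\sT(\sigma)=\{\tld x\in W_at_{-\eta}\tld s\mid\tld x\text{ is near and }R(\tld x)\text{ contains }\sigma\}.
\end{equation}

\begin{cor}\label{cor:primes}
For each $\kappa\in W^?$ there is a prime $\fp_\kappa$ of $R^\square_\rhobar/\varpi$ such that, for every near type $V$:
\begin{itemize}
\item if $V$ contains $\kappa$, then $\fp_\kappa$ is a generic point of $\Spec R^V/\varpi$;
\item otherwise $\fp_\kappa\notin\Spec R^V$.
\end{itemize}
\end{cor}
\begin{proof}
The pullback of $\cX_{v,\red}$ is a closed subscheme $Z_v\subset\Spec R_v^\square/\varpi$. The map $Z_v\to\cX_{v,\red}$ is versal, hence flat, and the preimage of $\cX^V_{v,\red}$ is the set $\Spec R_v^V/\varpi$. By Theorem \ref{thm:MLM}(3) and going down, some generic point $\fp_{\kappa,v}$ of $Z_v$ lies over the generic point of $\cC_{\kappa_v}$. By Theorem \ref{thm:MLM}(2), it has the required properties at $v$. Take $\fp_\kappa$ minimal over the sum of the $\fp_{\kappa,v}$. It contracts to each $\fp_{\kappa,v}$, because a completed tensor product over $\F$ is flat over each factor.
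\end{proof}

\subsection{Connecting types}
\begin{defn}
For $\sigma,\kappa\in W^?$, we say that $\sigma$ \emph{covers} $\kappa$ if $\sT(\sigma)\subset\sT(\kappa)$. We say that $\kappa$ is \emph{isolated} in a type $V$ if $V$ contains $\kappa$ and no other element of $\JH(\ovl V)\cap W^?$ covers $\kappa$. A \emph{top weight} is an element of $W^?$ presented as $F_{(\tld w_h^{-1}\delta,\omega)}$ with $\delta\in\Omega$.
\end{defn}

Fix $a\in A_0$. For $u\in W$ define the height in direction $u$ by
\[h_u(\tld x)=\sum_{\alpha>0}\langle u^{-1}\tld x(a),\alpha^\vee\rangle.\]

\begin{lemma}\label{lem:corner}
Let $\sigma=F_{(\tld w,\omega)}\in W^?$. The function $h_u$ attains its maximum on $\sT(\sigma)$ only at $\tld x_u(\sigma)=t_\omega u\tld w_h\tld w$, and this element determines $\sigma$. In particular, covering is a partial order.
\end{lemma}
\begin{proof}
Write an element of $\sT(\sigma)$ as $t_\omega uw\tld u$ with $w\in W$ and $\tld u\in D(\tld w_h\tld w)$. Its height is a constant plus $h_1(w\tld u)$. Dominance of $\tld u(a)$ and (U1) give $h_1(w\tld u)\leq h_1(\tld u)\leq h_1(\tld w_h\tld w)$, with equality throughout only if $w=1$ and $\tld u=\tld w_h\tld w$. By (U4), the element $u^{-1}\tld x_u(\sigma)=t_{u^{-1}\omega}\tld w_h\tld w$ determines $(\tld w,\omega)$ up to $X^0$.
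\end{proof}

Let $\tld x$ be either $t_{-\eta}\tld s$ or an element of some $\sT(\sigma)$. For $u\in W$ put
\[V(\tld x,u)=R(t_{-nuw_0\eta}\,\tld x)\otimes V(n\eta).\]
The entries of $n\eta$ and of the elements of $\Lambda_n$ have absolute value at most $n(n-1)$. So this type is near, as are the $t_{u\beta}\tld x$ for $\beta\in\Lambda_n$. By \eqref{eq:Lambda}, \eqref{eq:tensor} and \eqref{eq:T}, for $\kappa\in W^?$ we have
\begin{equation}\label{eq:member}
V(\tld x,u)\text{ contains }\kappa\iff t_{u\beta}\tld x\in\sT(\kappa)\text{ for some }\beta\in\Lambda_n.
\end{equation}

\begin{prop}\label{prop:connect}\mbox{}
\begin{enumerate}
\item A top weight is isolated in every type that contains it.
\item The type $V_0=V(t_{-\eta}\tld s,1)$ contains every top weight.
\item Every $\sigma\in W^?$ is isolated in a near type $V_\sigma$ that contains a top weight.
\end{enumerate}
\end{prop}
\begin{proof}
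Let $\kappa=F_{(\tld w_h^{-1}\delta,\omega')}$ be a top weight. Then $\sT(\kappa)=t_{\omega'}W\delta$ has $\#W$ elements, and every $\sT(\sigma)$ has at least that many. So if $\sigma$ covers $\kappa$, then $\sT(\sigma)=\sT(\kappa)$ and $\sigma=\kappa$. This proves (1).

For $\tld x$ and $u$ as above, set
\begin{equation}\label{eq:beta}
\beta=u^{-1}\big(\omega'-\tld x\delta^{-1}(0)\big).
\end{equation}
Then $t_{u\beta}\tld x\delta^{-1}$ sends $0$ to $\omega'$, so $t_{u\beta}\tld x\in\sT(\kappa)$. Comparing $W_a$-cosets gives $\beta\in\Z\Phi$. By \eqref{eq:member}, $V(\tld x,u)$ contains $\kappa$ as soon as $\beta\in\Lambda_n$.

For (2), write $\tld s=t_{\omega'}w\tld u$ with $\tld u\in D(\tld w_h^{-1}\delta)$. The weight $\xi=\tld u\delta^{-1}(0)$ is dominant, and $\xi\leq\tld w_h^{-1}(0)=\eta$ by (U1). So $w\xi$ is a weight of $V(\eta)$. With $\tld x=t_{-\eta}\tld s$ and $u=1$, formula \eqref{eq:beta} gives $\beta=\eta-w\xi\in\Lambda_1\subset\Lambda_n$.

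For (3), write $\sigma=F_{(\tld w,\omega)}$ and $\tld s=t_\omega u\tld u$, with $u\in W$ and $\tld u\in D(\tld w)$. Put $\tld x=\tld x_u(\sigma)$ and $V_\sigma=V(\tld x,u)$. This type contains $\sigma$. Suppose that it contains a weight $\sigma'$ covering $\sigma$. By \eqref{eq:member}, the subset $\sT(\sigma')$ of $\sT(\sigma)$ has an element of height at least $h_u(\tld x)$. Lemma \ref{lem:corner} gives $\tld x_u(\sigma')=\tld x$, and hence $\sigma'=\sigma$. So $\sigma$ is isolated in $V_\sigma$.

It remains to find a top weight in $V_\sigma$. Write $\tld u=t_\nu\tld u_1$ as in (U4), and put $\omega'=\omega+u(\nu+\eta)$. Then
\[\tld s=t_{\omega'}\,uw_0\,\tld w_h\tld u_1.\]
Let $\delta\in\Omega\cap W_a\tld w_h^2\tld u_1$. By (U3), $\delta\uparrow\tld w_h^2\tld u_1$, so $\tld w_h\tld u_1\in D(\tld w_h^{-1}\delta)$ by (U2). Hence $\kappa=F_{(\tld w_h^{-1}\delta,\omega')}$ lies in $W^?$ and is a top weight. For this $\kappa$, formula \eqref{eq:beta} reads
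\[\beta=\nu+\eta-\tld w_h\tld w\delta^{-1}(0).\]
Let $\alpha$ be a simple root. We have $0\leq\langle\nu,\alpha^\vee\rangle\leq\langle\tld u(0),\alpha^\vee\rangle\leq n-1$. Also $\tld w_h\tld w\delta^{-1}\in\tld W_1$, so its value at $0$ pairs with $\alpha^\vee$ to $0$ or $1$. Thus $\beta$ and $n\eta-\beta$ are both dominant. Since $\beta$ is dominant and lies in $\Z\Phi$, we have $n\eta-\beta\leq n\eta$. So $n\eta-\beta$ is a weight of $V(n\eta)$, that is, $\beta\in\Lambda_n$.
\end{proof}

\section{Patching functors}

\subsection{Lattices}
By a \emph{lattice} in a type $V=(\otimes_{v|p}V_v^{\mathrm{sm}})\otimes V(\lambda)$ we mean a tensor product of stable $\cO$-lattices in the $V_v^{\mathrm{sm}}$ with the dual Weyl module of highest weight $\lambda$ over $\cO$. Let $\cM$ be the category of $\cO[K_p]$-modules consisting of these lattices and the subquotients of their reductions. It has finitely many isomorphism classes.

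A \emph{$\delta$-functor} is a sequence of $\cO$-linear functors $H^i$ on $\cM$, zero for $|i|$ large, with a long exact sequence for each short exact sequence in $\cM$.

\begin{lemma}\label{lem:lattice}
Let $H^*$ be a $\delta$-functor and let $V$ be a type of weight $0$. If $H^*(\sigma)\neq0$ for some $\sigma\in\JH(\ovl V)$, then $H^*(L)\neq0$ for some lattice $L\subset V$.
\end{lemma}
\begin{proof}
Among all pairs $(\sigma,i)$ with $\sigma\in\JH(\ovl V)$ and $H^i(\sigma)\neq0$, choose one with $i$ minimal. For each $v$ choose stable lattices $L_v''\subset L_v'$ in $V_v^{\mathrm{sm}}$ with $L_v'/L_v''\cong\sigma_v$, and put $L=\otimes_v\varpi^{-1}L_v''$. Then $\sigma$ embeds in $L/\varpi$. By minimality of $i$, the functor $H^{i-1}$ kills every constituent of the cokernel, and so kills the cokernel. Hence $H^i(\sigma)$ injects into $H^i(L/\varpi)$, and $H^*(L)\neq0$.
\end{proof}

\subsection{The axioms}
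Let $R^p$ be a complete Noetherian local $\cO$-algebra with residue field $\F$. Put $R_\infty=R^p\widehat\otimes R_\rhobar^\square$ and $R_\infty(V)=R^p\widehat\otimes R^V$. Suppose given
\begin{itemize}
\item a Noetherian $\cO$-algebra $\bT_\infty$ with a surjection $R_\infty\to\bT_{\infty,\red}$; and
\item a $\delta$-functor $H_\infty^*$ with values in finitely generated $\bT_\infty$-modules.
\end{itemize}
We regard $\Spec\bT_\infty$ as a closed subset of $\Spec R_\infty$. Localization at a prime outside this subset is zero. When the lengths are finite, we put
\[\chi_\fP(M)=\sum_i(-1)^i\lgth H^i_\infty(M)_\fP.\]
We impose three axioms.
\begin{enumerate}
\item[(A1)] $R^p$ is $\cO$-flat and equidimensional, its irreducible components are geometrically integral, and each generic point of $\Spec R^p/\varpi$ lies on only one of them.
\item[(A2)] $\supp H^*_\infty(L)\subset\Spec R_\infty(V)$ for every lattice $L$ in a type $V$.
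\item[(A3)] $\chi_{\fQ_1}(L_1)\neq0$ for some lattice $L_1$ in a type $V_1$ of weight $0$ and some generic point $\fQ_1$ of $\Spec R_\infty(V_1)$.
\end{enumerate}

\begin{thm}\label{thm:axiomatic}
If $\rhobar$ is tame and $P$-generic, then $H^*_\infty(\sigma)\neq0$ if and only if $\sigma\in W^?$.
\end{thm}
\begin{proof}
\emph{Step 1: supports.} Apply Lemma \ref{lem:lattice} to the localizations of $H^*_\infty$. With (A2), this gives
\begin{equation}\label{eq:support}
\supp H^*_\infty(\sigma)\subset\Spec R_\infty(V)/\varpi\quad\text{for every $V$ of weight $0$ containing $\sigma$}.
\end{equation}
By Theorem \ref{thm:DLR}, $H^*_\infty(\sigma)=0$ for $\sigma\notin W^?$.

By flatness, $\fQ_1$ contracts to a minimal prime $\fq$ of $R^p$. Choose $\fp$ minimal over $(\fq,\varpi)$. By (A1), it is a generic point of $\Spec R^p/\varpi$, and $\fq$ is the only minimal prime inside it. For $\kappa\in W^?$, choose a prime $\fP_\kappa$ of $R_\infty$ minimal over $(\fp,\fp_\kappa)$. It contracts to $\fp$ and to $\fp_\kappa$. Applying \eqref{eq:support} and Corollary \ref{cor:primes} to $R(\tld x)$ for each $\tld x\in\sT(\sigma)$, we obtain
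\begin{equation}\label{eq:cover}
H^*_\infty(\sigma)_{\fP_\kappa}\neq0\ \Longrightarrow\ \sigma\in W^?\text{ and }\sigma\text{ covers }\kappa.
\end{equation}
Also $H^*_\infty(\kappa)_{\fP_\kappa}$ has finite length, by the same two results. Put $d(\kappa)=\chi_{\fP_\kappa}(\kappa)$.

\emph{Step 2: comparing a type with a weight.} Let $L$ be a lattice in a near type $V$ containing some $\kappa\in W^?$. Completed tensor products of $\cO$-flat geometrically integral rings are geometrically integral \cite[Lemma 3.3]{BLGHT}. So $\fQ_V=\fq R_\infty(V)$ is prime, by Theorem \ref{thm:MLM}(1). The prime $\fP_\kappa$ is minimal over $\varpi R_\infty(V)$, so it has height one in $R_\infty(V)$. By the choice of $\fp$, the only prime strictly inside it is $\fQ_V$.

For a finitely generated $\bT_\infty$-module $N$ supported on $\Spec R_\infty(V)$, we therefore have
\[\lgth(N/\varpi)_{\fP_\kappa}-\lgth N[\varpi]_{\fP_\kappa}=e\cdot\lgth N_{\fQ_V},
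\qquad e=\lgth\big(R_\infty(V)/(\fQ_V,\varpi)\big)_{\fP_\kappa}>0.\]
Indeed, both sides are additive in $N$, and they agree on quotients of $\bT_\infty$ by prime ideals. The exact sequences
\[0\to H^i_\infty(L)/\varpi\to H^i_\infty(L/\varpi)\to H^{i+1}_\infty(L)[\varpi]\to0\]
now give $\chi_{\fP_\kappa}(L/\varpi)=e\cdot\chi_{\fQ_V}(L)$. If $\kappa$ is isolated in $V$, the left side equals $[\ovl V:\kappa]\,d(\kappa)$ by \eqref{eq:cover}. Fix one lattice $L$ in each type, using $L_1$ for $V_1$, and put $d(V)=\chi_{\fQ_V}(L)$. We have shown that
\begin{equation}\label{eq:link}
d(V)\neq0\iff d(\kappa)\neq0\qquad\text{whenever $\kappa$ is isolated in the near type $V$}.
\end{equation}

\emph{Step 3: conclusion.} Let $\sigma\in W^?$, and let $\kappa$ be a top weight contained in $V_\sigma$. By Proposition \ref{prop:connect} and \eqref{eq:link},
\[d(\sigma)\neq0\iff d(V_\sigma)\neq0\iff d(\kappa)\neq0\iff d(V_0)\neq0.\]
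The last condition does not involve $\sigma$. So it suffices to find one $\sigma$ with $d(\sigma)\neq0$.

By (A3) and Nakayama's lemma, $H^*_\infty(L_1/\varpi)\neq0$. Hence $\JH(\ovl V_1)\cap W^?$ is nonempty, and $V_1$ is near by Theorem \ref{thm:jantzen}(2). So $\fQ_1=\fQ_{V_1}$ and $d(V_1)\neq0$. Since covering is a partial order, some $\sigma\in\JH(\ovl V_1)\cap W^?$ is isolated in $V_1$. For this weight, $d(\sigma)\neq0$ by \eqref{eq:link}.
\end{proof}

\section{Cohomology of arithmetic locally symmetric spaces}

\subsection{Setup}\label{sec:setup}
We assume the hypotheses of Theorem \ref{thm:main}. Let $S$ be a finite set of finite places of $F$, stable under complex conjugation, that contains the places above $p$ and those where $\rbar$ ramifies. A compact open subgroup $K=\prod K_v$ of $\GL_n(\A_F^\infty)$ is \emph{$(S,p)$-good} if $K_v=\GL_n(\cO_{F_v})$ whenever $v\notin S$ or $v|p$. Let $Y(K)$ be the associated locally symmetric space, regarded as an orbifold if $K$ is not neat. Each $M\in\cM$ defines a local system on $Y(K)$. The spherical Hecke algebra $\bT^S$ over $\cO$ acts on $R\Gamma(Y(K),M)$.

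For $v\notin S$, let $q_v$ be the norm of $v$ and let $P_v(X)=\sum_i(-1)^iq_v^{i(i-1)/2}T_{v,i}X^{n-i}$ be the usual Hecke polynomial. We normalize all Galois representations attached to Hecke eigenvalues so that $P_v$ is the characteristic polynomial of an arithmetic Frobenius, as in \cite{Her}. They are dual to those of \cite{ACC,Hev}, and this is the normalization that matches the local conventions of \cite{MLM}. Dualizing $\rbar$ and $r_\iota(\pi)$ does not affect the global hypotheses of Theorem \ref{thm:main}.

Let $\fm\subset\bT^S$ be the maximal ideal attached to $\rbar$. Then $W(\rbar)$ is the set of Serre weights $\sigma$ with $H^*(Y(K),\sigma)_\fm\neq0$ for some $S$ and some $(S,p)$-good $K$. Nonvanishing persists when $S$ is enlarged. By Hochschild--Serre, it also persists when $K$ is replaced by an $(S,p)$-good normal subgroup. So we may assume that $K$ is neat and that $S$ satisfies:
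\begin{enumerate}
\item[$(*)$] if a prime $\ell$ lies below a place outside $S$, then either $\ell$ splits in $F_0$, or $\ell$ is unramified in $F$ and lies below no place of $S$.
\end{enumerate}
Let $\bT(K,M)$ be the image of $\bT^S$ in $\End H^*(Y(K),M)_\fm$. In what follows, \emph{bounded} means bounded in terms of $n$ and $[F:\Q]$.

\begin{thm}\label{thm:LGC}
For $M\in\cM$ there are a nilpotent ideal $I\subset\bT(K,M)$ of bounded exponent and a lift $r:G_{F,S}\to\GL_n(\bT(K,M)/I)$ of $\rbar$ with Frobenius polynomials $P_v$. If $M$ is a lattice in a type $V$, one can choose $I$ so that $R^\square_\rhobar\to\bT(K,M)/I$ factors through $R^V$.
\end{thm}

The first statement is \cite[Theorem 2.3.7]{ACC}, after \cite{Sch,NT}. One reduces to algebraic coefficients by Hochschild--Serre for the principal congruence subgroup of level $p$. The second statement is Hevesi's theorem \cite[Theorem 1.4 and \S5]{Hev}.

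\subsection{Places away from $p$}
The next two lemmas serve only to verify (A1).

\begin{lemma}\label{lem:unip}
Let $\ell\neq p$ be a prime, and suppose that $S$ contains all places above $\ell$. Suppose that for each $v|\ell$ the group $K_v$ is the Iwahori subgroup or, if $\ell$ splits in $F_0$, possibly its pro-$\ell$ radical. If $v|\ell$, $K_v$ is Iwahori and $g\in I_{F_v}$, then the coefficients of $\det(X-r(g))-(X-1)^n$ are nilpotent of bounded exponent.
\end{lemma}
\begin{proof}
If $\ell$ splits in $F_0$, this is \cite[Theorem 3.1.1]{ACC}; see also \cite{Hev2}. Suppose that $\ell$ does not split in $F_0$.

Let $\tld G$ be the quasi-split unitary group in $2n$ variables over $F^+$. Choose a level $\tld K^p$ for $\tld G$ that is decomposed with respect to the Siegel parabolic, meets its Levi subgroup in $K^p$, and is Iwahori above $\ell$. The construction of $r$ (\cite[Theorem IV.3.1 and Chapter V]{Sch}, \cite[\S5]{NT}, \cite[\S3.2]{ACC}) gives the following. Work modulo any power of $\varpi$ and a nilpotent ideal of bounded exponent. Then the pseudorepresentation of $r\oplus r^{c,\vee}\varepsilon^{2n-1}$ is a specialization of the one valued in the Hecke algebra of finitely many cohomological cuspidal representations $\tld\pi$ of $\tld G$ with $\tld K^p$-fixed vectors.

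So it suffices to show that $I_{F_v}$ acts unipotently in the Galois representation of each such $\tld\pi$. For then $\det(X-r(g))$ divides $(X-1)^{2n}$ modulo these ideals, and the lemma follows from the universal case of such a factorization.

This Galois representation is that of the weak base change $\Pi$ of $\tld\pi$ to $\GL_{2n}(\A_F)$, and it is compatible with $\Pi_v$ up to semisimplification; see \cite{Shi} and the proof of \cite[Theorem 2.3.3]{ACC}. We show that $\Pi_v$ has unramified cuspidal support, by the usual comparison of functional equations.

Lapid and Rallis \cite[Theorem 4]{LR} define standard $\gamma$-factors for the local components of $\tld\pi$. These are multiplicative under parabolic induction, are the usual factors at infinity, and give the functional equation of the partial $L$-function. The partial $L$-functions of $\tld\pi$ and $\Pi$ agree, as do those of their duals. So
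\[f_\infty(s)\prod_{\ell'}f_{\ell'}(s)=1,\]
where $\ell'$ runs over a finite set of primes containing $\ell$, and $f_{\ell'}$ is the ratio of the two products of $\gamma$-factors above $\ell'$. Each $f_{\ell'}$ is rational in $\ell'^{-s}$, and the zeros and poles of $f_\infty$ lie on finitely many horizontal lines. A zero or pole of $f_\ell$ recurs along a coset of $2\pi i\Z/\log\ell$, and the other factors can cancel only finitely many of these. Hence $f_\ell$ has no zeros or poles.

Up to a nowhere vanishing entire function, the product of the $\gamma$-factors of $\Pi$ above $\ell$ is $Q(\ell^{-s})/Q(\ell^{1-s})$, where
\[Q(X)=\prod_{v|\ell}\prod_\psi\big(1-\psi(\varpi_v)X^{\deg v}\big).\]
Here $\psi$ runs over the unramified characters in the cuspidal support of $\Pi_v$, and $\varpi_v$ is a uniformizer. The components of $\tld\pi$ above $\ell$ are subquotients of unramified principal series. So their product has the same form, with a polynomial $\tld Q$ of degree $2n\sum_{v|\ell}\deg v$. The divisor of $Q/\tld Q$ on $\C^\times$ is finite and invariant under multiplication by $\ell$, hence zero. Thus $\deg Q=\deg\tld Q$, and each cuspidal support consists of $2n$ unramified characters.
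\end{proof}

For $v\nmid p$, let $R_v$ be the largest reduced quotient of the lifting ring $R_v^\square$ of $\rbar|_{G_{F_v}}$ over which all elements of inertia have characteristic polynomial $(X-1)^n$. The following is Taylor's argument \cite[\S3]{Tay}, which does not need $q_v\equiv1\bmod p$.

\begin{lemma}\label{lem:taylor}
If $R_v\neq0$, then it is $\cO$-flat, equidimensional of dimension $1+n^2$, and regular at each generic point of $\Spec R_v/\varpi$.
\end{lemma}
\begin{proof}
Since $p>n$, we can take the logarithm of a generator of tame inertia. This identifies $R_v$ with a completed local ring of the reduced $\cO$-scheme $\cN$ of pairs $(B,N)$, with $B$ invertible, $N$ nilpotent and $BNB^{-1}=q_vN$. By excellence it suffices to prove the assertions for $\cN$.

For a partition $\mathbf m=(m_i)$ of $n$, let $\cN_{\mathbf m}$ be the locus where $N$ has Jordan type $\mathbf m$. Over the orbit of $N$, it is a torsor under the centralizer, which is smooth with connected fibers. So $\cN_{\mathbf m}$ is smooth over $\cO$, with irreducible fibers of dimension $n^2$. It remains to show that if the generic point of $\cN_{\mathbf m,\F}$ lies in the closure of $\cN_{\mathbf m'}$, then $\mathbf m'=\mathbf m$.

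On that closure the eigenvalues of $B$ can be divided into strings $b,q_vb,q_v^2b,\dots$ of lengths $m_i'$. At the given point they form strings of lengths $m_i$ with algebraically independent first terms. So $\mathbf m'$ refines $\mathbf m$. By semicontinuity of the rank of $N$, the partition $\mathbf m$ has at least as many parts as $\mathbf m'$. Hence they are equal.
\end{proof}

\subsection{The main result}
\begin{proof}[Proof of Theorem \ref{thm:main}]
For (1), suppose that $H^*(Y(K),\sigma)_\fm\neq0$, and let $V$ be a type of weight $0$ containing $\sigma$. By Lemma \ref{lem:lattice}, $H^*(Y(K),L)_\fm\neq0$ for some lattice $L\subset V$. So $R^V\neq0$ by Theorem \ref{thm:LGC}, and $\sigma\in W^?(\rhobar^{\mathrm{ss}})$ by Theorem \ref{thm:DLR}.

For (2), we construct data satisfying (A1)--(A3). This is the patching of \cite{CG} and \cite[\S6.4]{ACC}, carried out with an ultrafilter as in \cite{GN}.

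\emph{The level.} By the scalar hypothesis and Chebotarev's theorem, there are places $v_1,v_2$ of degree one, of distinct large residue characteristics, at which $\pi$ is unramified, Frobenius is scalar in $\rbar$, and $q_{v_i}\not\equiv1\bmod p$. Then $H^2(G_{F_{v_i}},\mathrm{ad}\,\rbar)=0$, so all lifts at $v_i$ are unramified.

Let $S$ consist of all places above a finite set of primes. We choose it to contain $v_1$, $v_2$, the places above $p$, and the places where $F$ or $\pi$ ramifies. Let $K$ be the $(S,p)$-good subgroup that is pro-$v_i$ Iwahori at $v_1,v_2$ and Iwahori at the other places of $S$ prime to $p$. It is neat \cite[Lemma 6.5.2]{ACC}.

\emph{Taylor--Wiles data.} The group $\rbar(G_{F(\zeta_p)})$ is adequate \cite[Theorem A.9]{Tho}. So \cite[\S\S6--8]{MT} provides integers $q$ and $g=q-n^2[F^+:\Q]\geq0$, and for each $N\geq1$ a set $Q_N$ of places whose residue characteristics split in $F_0$. It also provides a subgroup $K_1(Q_N)\subset K$, differing from $K$ only at $Q_N$, and a group $\Delta_N$ of diamond operators. The latter is a product of $q$ cyclic $p$-groups of order at least $p^N$. Put
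\begin{gather*}
S_N=\cO[\Delta_N][\![y_1,\dots,y_{n^2\#S-1}]\!],\qquad
S_\infty=\cO[\![\Z_p^q]\!][\![y_1,\dots,y_{n^2\#S-1}]\!],\\
\tld R_\infty=\big(\widehat\otimes_{v\in S}R_v^\square\big)[\![z_1,\dots,z_g]\!],
\end{gather*}
where the $y_i$ are framing variables. These data have the following properties.
\begin{enumerate}
\item[(a)] A localization of $R\Gamma(Y(K_1(Q_N)),M)_\fm\otimes_{\cO[\Delta_N]}S_N$ with respect to Hecke operators at $Q_N$ is a perfect complex $C_N(M)$ over $S_N$, and $C_N(M)\otimes^{\mathbb L}_{S_N}\cO\cong R\Gamma(Y(K),M)_\fm$.
\item[(b)] Let $\bT_N$ be the $S_N$-algebra of derived endomorphisms of $\bigoplus_MC_N(M)$ generated by the spherical Hecke operators, where $M$ runs over the isomorphism classes in $\cM$. Then the $S$-framed Galois representation gives a surjection $\tld R_\infty\to\bT_N/I_N$, with $I_N$ nilpotent of exponent independent of $N$.
\end{enumerate}
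See in particular \cite[Theorem 7.7 and the proof of Theorem 8.1]{MT}. These constructions take place at $Q_N$. As in Theorem \ref{thm:LGC}, they pass from algebraic coefficients at level $p$ to every $M\in\cM$ by Hochschild--Serre.

\emph{Patching.} Fix surjections $\Z_p^q\to\Delta_N$ and a nonprincipal ultrafilter on the set of $N$. The ring $S_\infty$ is compact, and the kernels of $S_\infty\to S_N$ tend to zero. So taking limits of lifts defines a homomorphism $\prod_NS_N\to S_\infty$. Represent $C_N(M)$ by a minimal complex of free modules. By (a), its ranks are independent of $N$. Put
\[C_\infty(M)=S_\infty\otimes_{\prod_NS_N}\prod_NC_N(M),\qquad H^i_\infty(M)=H^i(C_\infty(M)).\]
This operation respects chain maps, homotopies and cones, so $H^*_\infty$ is a $\delta$-functor with an action of $\prod_N\bT_N$. Moreover $C_\infty(M)$ is perfect, and
\begin{equation}\label{eq:control}
C_\infty(M)\otimes^{\mathbb L}_{S_\infty}\cO\cong R\Gamma(Y(K),M)_\fm.
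\end{equation}

Let $\bT_\infty$ be the image of $\prod_N\bT_N$ in $\End\bigoplus_MH^*_\infty(M)$. It is a finite $S_\infty$-algebra. By (b) we have a surjection $\prod_N\tld R_\infty\to\bT_{\infty,\red}$. Its composite with the map to any finite quotient kills a power of the Jacobson radical, and kills the idempotents of the sets outside the ultrafilter. So this composite factors through the ultrapower of a finite quotient of $\tld R_\infty$, which is that finite quotient itself. By compactness, the diagonal map $\tld R_\infty\to\bT_{\infty,\red}$ is surjective.

\emph{Axioms (A1) and (A2).} Let $f\in\tld R_\infty$, and let $t_N\in\bT_N$ lift its image. Suppose that a fixed power of $t_N$ kills $H^*(C_N(M))$ for all $N$. The complexes have a fixed length, so a larger fixed power of $t_N$ is null-homotopic on $C_N(M)$. Hence $f$ vanishes on $\supp H^*_\infty(M)$.

The Galois representations in (b) and in Theorem \ref{thm:LGC} have the same Frobenius polynomials. Since $\rbar$ is absolutely irreducible, they are conjugate modulo the sum of the two nilpotent ideals. So the preceding remark and Lemma \ref{lem:unip} show that our surjection factors through $R_\infty$, where
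\[R^p=\big(\widehat\otimes_{v\in S,\,v\nmid p}R_v\big)[\![z_1,\dots,z_g]\!].\]
In the same way, Theorem \ref{thm:LGC} gives (A2). We take $E$ large enough from the start that the components of each $R_v$ are geometrically integral. Then (A1) follows from Lemma \ref{lem:taylor} and \cite[Lemma 3.3]{BLGHT}.

\emph{Axiom (A3).} Put $\ell_0=n[F^+:\Q]-1$ and $q_0=\binom n2[F^+:\Q]$. For every type $V$,
\begin{equation}\label{eq:dim}
\dim R_\infty(V)\leq1+n^2\#S+n(n-1)[F^+:\Q]+g=\dim S_\infty-\ell_0.
\end{equation}
Apply \cite[Theorem 2.4.10]{ACC} at principal congruence level $p$. Because $\pi$ exists, there is a type $V_1$ of weight $0$ such that $H^*(Y(K),V_1)_\fm$ is nonzero and lies in degrees $[q_0,q_0+\ell_0]$. Let $L_1\subset V_1$ be a lattice, and let $\fa=\ker(S_\infty\to\cO)$.

By \eqref{eq:control}, $C_\infty(L_1)_\fa$ is a nonzero perfect complex over the regular local ring $S_{\infty,\fa}$, with a minimal representative in those degrees. By (A2) and \eqref{eq:dim}, its support has codimension at least $\ell_0$. By \cite[Lemma 6.2]{CG}, such a complex has cohomology only in degree $q_0+\ell_0$, and its support has codimension exactly $\ell_0$. Choose $\fQ_1\in\supp H^{q_0+\ell_0}_\infty(L_1)$ lying over a prime of height $\ell_0$ contained in $\fa$. By \eqref{eq:dim}, $\fQ_1$ is a generic point of $\Spec R_\infty(V_1)$. Only one degree contributes to $\chi_{\fQ_1}(L_1)$, so this number is nonzero.

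Now let $\rhobar$ be tame and $P$-generic. By Theorem \ref{thm:axiomatic}, $H^*_\infty(\sigma)\neq0$ for every $\sigma\in W^?(\rhobar)$. By \eqref{eq:control} and Nakayama's lemma, $H^*(Y(K),\sigma)_\fm\neq0$. So $W^?(\rhobar)\subset W(\rbar)$, and (1) gives the reverse inclusion.
\end{proof}

\begin{thebibliography}{BLGHT}

\bibitem[ACC+]{ACC} P.~Allen, F.~Calegari, A.~Caraiani, T.~Gee, D.~Helm, B.~V.~Le Hung, J.~Newton, P.~Scholze, R.~Taylor and J.~Thorne, \emph{Potential automorphy over CM fields}, Ann. of Math. \textbf{197} (2023).

\bibitem[ADP]{ADP} A.~Ash, D.~Doud and D.~Pollack, \emph{Galois representations with conjectural connections to arithmetic cohomology}, Duke Math. J. \textbf{112} (2002).

\bibitem[BGK]{BGK} B.~Bhatt, T.~Gee and M.~Kisin, \emph{Reduction modulo $p$ of crystalline Galois representations via $\mu_p$-equivariance}, arXiv:2607.08660.

\bibitem[BLGHT]{BLGHT} T.~Barnet-Lamb, D.~Geraghty, M.~Harris and R.~Taylor, \emph{A family of Calabi--Yau varieties and potential automorphy II}, Publ. RIMS \textbf{47} (2011).

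\bibitem[BLL]{BLL} R.~Bartlett, B.~V.~Le Hung and B.~Levin, \emph{Resolutions of spaces of crystalline representations and modularity}, with an appendix by A.~Dotto, arXiv:2604.17466.

\bibitem[CG]{CG} F.~Calegari and D.~Geraghty, \emph{Modularity lifting beyond the Taylor--Wiles method}, Invent. Math. \textbf{211} (2018).

\bibitem[DL]{DL} P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976).

\bibitem[EG]{EG} M.~Emerton and T.~Gee, \emph{Moduli stacks of \'etale $(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, Ann. of Math. Studies 215, 2023.

\bibitem[GHS]{GHS} T.~Gee, F.~Herzig and D.~Savitt, \emph{General Serre weight conjectures}, J. Eur. Math. Soc. \textbf{20} (2018).

\bibitem[GN]{GN} T.~Gee and J.~Newton, \emph{Patching and the completed homology of locally symmetric spaces}, J. Inst. Math. Jussieu \textbf{21} (2022).

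\bibitem[Her]{Her} F.~Herzig, \emph{The weight in a Serre-type conjecture for tame $n$-dimensional Galois representations}, Duke Math. J. \textbf{149} (2009).

\bibitem[Hev1]{Hev} B.~Hevesi, \emph{Ordinary parts and local-global compatibility at $\ell=p$}, arXiv:2311.13514.

\bibitem[Hev2]{Hev2} B.~Hevesi, \emph{Local-global compatibility at $p\neq\ell$ for torsion automorphic forms}, arXiv:2606.31698.

\bibitem[Jan]{Jan} J.~C.~Jantzen, \emph{Zur Reduktion modulo $p$ der Charaktere von Deligne und Lusztig}, J. Algebra \textbf{70} (1981).

\bibitem[Kis]{Kis} M.~Kisin, \emph{Potentially semi-stable deformation rings}, J. Amer. Math. Soc. \textbf{21} (2008).

\bibitem[LL]{LL} D.~Le and B.~V.~Le Hung, \emph{The weight part of Serre's conjecture over CM fields}, arXiv:2501.02382.

\bibitem[LLL]{LLL} D.~Le, B.~V.~Le Hung and B.~Levin, \emph{Weight elimination in Serre-type conjectures}, Duke Math. J. \textbf{168} (2019).

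\bibitem[LLLM1]{MLM} D.~Le, B.~V.~Le Hung, B.~Levin and S.~Morra, \emph{Local models for Galois deformation rings and applications}, Invent. Math. \textbf{231} (2023); arXiv:2007.05398.

\bibitem[LLLM2]{OBW} D.~Le, B.~V.~Le Hung, B.~Levin and S.~Morra, \emph{Extremal weights and a tameness criterion for mod $p$ Galois representations}, arXiv:2206.06442.

\bibitem[LLLM3]{DLR} D.~Le, B.~V.~Le Hung, B.~Levin and S.~Morra, \emph{Generic decompositions of Deligne--Lusztig representations}, arXiv:2405.18002.

\bibitem[LR]{LR} E.~Lapid and S.~Rallis, \emph{On the local factors of representations of classical groups}, in: Automorphic representations, $L$-functions and applications: progress and prospects, de Gruyter, 2005.

\bibitem[MT]{MT} K.~Miagkov and J.~Thorne, \emph{Automorphy lifting with adequate image}, Forum Math. Sigma \textbf{11} (2023); arXiv:2203.04520.

\bibitem[NT]{NT} J.~Newton and J.~Thorne, \emph{Torsion Galois representations over CM fields and Hecke algebras in the derived category}, Forum Math. Sigma \textbf{4} (2016).

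\bibitem[Sch]{Sch} P.~Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. \textbf{182} (2015).

\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Sur les repr\'esentations modulaires de degr\'e $2$ de $\mathrm{Gal}(\ovl{\Q}/\Q)$}, Duke Math. J. \textbf{54} (1987).

\bibitem[Shi]{Shi} S.~W.~Shin, \emph{On the cohomological base change for unitary similitude groups}, appendix to a paper of W.~Goldring, Compos. Math. \textbf{150} (2014).

\bibitem[Tay]{Tay} R.~Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations II}, Publ. Math. IH\'ES \textbf{108} (2008).

\bibitem[Tho]{Tho} J.~Thorne, \emph{On the automorphy of $l$-adic Galois representations with small residual image}, with an appendix by R.~Guralnick, F.~Herzig, R.~Taylor and J.~Thorne, J. Inst. Math. Jussieu \textbf{11} (2012).

\end{thebibliography}

\end{document}
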